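# A SHORT CONSTRUCTION OF ISOSCATTERING SCHOTTKY MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof of the theorem of Brooks, Gornet and Perry that non-isometric Schottky manifolds can be strongly isoscattering and have conformally equivalent boundaries. The examples are built from one pair of pants and two $3\times3$ matrices over $\mathbb F_2$, and their Schottky groups are Fuchsian.

## 1. Introduction

The aim of this note is to construct, by doubling surfaces, two hyperbolic handlebodies that are not isometric although they share their scattering poles and their conformal boundary.

A Schottky manifold $X$ is the interior of a handlebody $\bar X$ with a convex co-compact hyperbolic metric. Its boundary at infinity $\partial\bar X$ is a Riemann surface. The scattering operator $S_X(s)$ acts on functions on this surface, converting the incoming part of a generalized eigenfunction into its outgoing part. Following [6], we call $X_1$ and $X_2$ *strongly isoscattering* if, for suitable defining functions, a single linear isomorphism $T_\partial:C^\infty(\partial\bar X_1)\to C^\infty(\partial\bar X_2)$ satisfies
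$$T_\partial S_{X_1}(s)=S_{X_2}(s)T_\partial$$
identically in $s$. The scattering poles then agree, with multiplicities.

We prove the main theorem of Brooks, Gornet and Perry [6]:

**Theorem 5.1.** *There are Schottky manifolds $X_1$ and $X_2$ such that*

(i) *$X_1$ and $X_2$ are strongly isoscattering,*

(ii) *the Riemann surfaces $\partial\bar X_1$ and $\partial\bar X_2$ are conformally equivalent, and*

(iii) *there is no isometry from $X_1$ to $X_2$.*

The proof in [6], the only earlier one known to us, realizes systems of curves by Schottky groups through quasiconformal deformation. It develops criteria for lifting and comparing such systems, and alters one system by a Dehn twist. It then excludes unwanted isometries, for a generic surface, by results of Greenberg and Margulis on commensurators.

None of these steps is needed here. We use Fuchsian groups, for which $\partial\bar X$ is the double of a bordered surface. Property (ii) holds because doubling along one part of a boundary commutes with doubling along the rest. Property (iii) is read off from the distance between two boundary circles. The only conformal mapping required is the Riemann map of a Jordan domain, and no generic choice is made. The resulting groups are classical Schottky groups. Their rank is $29$, as in the smallest case of the construction in [6, §5].

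Several ingredients are borrowed. Property (i) comes from Sunada's method [12], in the transplantation form of Buser [7] and Bérard [1]. This was applied to scattering in [6], and a streamlined account is given by Brooks and Davidovich [4]. The group $GL(3,\mathbb F_2)$ and the transplantation between points and lines of the Fano plane are familiar in this subject [5, 8]. As in [6], we use Brooks's idea [3] of realizing the inverse transpose by a symmetry of the base. Telling Sunada covers apart by the positions of lifted geodesics is in the spirit of Buser [7]. What we add is the doubling construction of §5.

The scattering operator is defined in §2. In §3 we pass from bordered surfaces to Schottky manifolds, and in §4 we prove the case of transplantation that we need. The examples are constructed in §5.

## 2. Scattering Theory

Let $X$ be a convex co-compact hyperbolic three-manifold with positive Laplacian $\Delta_X$. Fix a defining function $\rho$, that is, a smooth function on $\bar X$ which is positive on $X$ and has a simple zero along $\partial\bar X$. From scattering theory we use only the result that defines $S_X(s)$.

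**Theorem 2.1** (see [10, §3]). *Suppose that $\Re(s)=1$ and $s\ne1$. For every $f\in C^\infty(\partial\bar X)$, the equation $\Delta_Xu=s(2-s)u$ has exactly one solution of the form*
$$u=\rho^{2-s}F_-+\rho^sF_+,\qquad F_\pm\in C^\infty(\bar X),\qquad F_-|_{\partial\bar X}=f.$$
*The operators $S_X(s):f\mapsto F_+|_{\partial\bar X}$ continue meromorphically to $s\in\mathbb C$.*

In [6] this operator is also renormalized by a scalar function of $s$ that does not depend on $X$. Intertwining relations are unaffected by that factor.

## 3. Fuchsian Schottky Manifolds

Suppose that $2g$ disjoint Jordan curves bound a domain $\mathcal D$ in the Riemann sphere, and are paired by $g$ Möbius transformations, each of which moves $\mathcal D$ off itself. These transformations generate a *Schottky group* $\Gamma$ of rank $g$, called *classical* if the curves can be chosen to be circles. The translates of $\bar{\mathcal D}$ tile the domain of discontinuity $\Omega$, and $\bar X=\Gamma\backslash(\mathbb H^3\cup\Omega)$ is a handlebody of genus $g$. Its interior is a *Schottky manifold*. See [11] for this background.

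By a *bordered surface* we mean a compact, connected, oriented hyperbolic surface $\Sigma$ with nonempty geodesic boundary. Its *double* along some of its boundary circles is formed by gluing $\Sigma$ to its mirror image along those circles. The *fold* from the double back to $\Sigma$ preserves the lengths of paths. We write $D\Sigma$ for the double along the whole boundary.

**Construction 3.1.** The universal cover $\tilde\Sigma$ is a convex subset of the hyperbolic plane, so its interior is a Jordan domain in the Poincaré disk. Let $h$ be a Riemann map from this domain onto the upper half-plane $U$. It conjugates the deck group $\pi_1(\Sigma)$ to a group $\Gamma\subset PSL(2,\mathbb R)$. Put $X(\Sigma)=\Gamma\backslash\mathbb H^3$.

The next lemma is well known (compare [9]).

**Lemma 3.2.** *The group $\Gamma$ is a classical Schottky group of rank $g=1-\chi(\Sigma)\geq2$. The Riemann surface $\partial\bar X(\Sigma)$ is $D\Sigma$, with the two half-planes covering the interiors of the two copies of $\Sigma$.*

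*Proof.* By Carathéodory's theorem, $h$ extends to a homeomorphism of the closures. Cut $\Sigma$ into a disk along $g$ disjoint arcs with ends on $\partial\Sigma$, lift the disk to $\tilde\Sigma$, and apply $h$. This gives a fundamental domain for $\Gamma$ in $U$, bounded by $2g$ disjoint crosscuts that alternate with intervals of $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$. The crosscuts are paired by generators of $\Gamma$. Together with their complex conjugates, they form $2g$ Jordan curves that exhibit $\Gamma$ as a Schottky group.

Gluing these curves in pairs produces two copies of $\Sigma$ joined along their boundaries. The resulting homeomorphism $\Gamma\backslash\Omega\to D\Sigma$ is holomorphic off the image of $\hat{\mathbb R}\cap\Omega$, hence everywhere by Morera's theorem. Finally, the hyperbolic geodesics of $U$ with the same ends as the crosscuts are again disjoint and are paired by the same generators. So $\Gamma$ is classical. $\square$

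A finite connected cover $\Sigma'\to\Sigma$ has the same universal cover as $\Sigma$. It therefore gives a subgroup of finite index in $\Gamma$, with the same $\Omega$. Thus $\bar X(\Sigma')\to\bar X(\Sigma)$ is a covering with the same monodromy as $\Sigma'\to\Sigma$.

**Lemma 3.3.** *If $X(\Sigma_1)$ and $X(\Sigma_2)$ are isometric, then so are $\Sigma_1$ and $\Sigma_2$.*

*Proof.* An isometry gives a Möbius or anti-Möbius transformation that conjugates $\Gamma_1$ to $\Gamma_2$, and so matches their limit sets. These are infinite subsets of $\hat{\mathbb R}$, so the transformation preserves $\hat{\mathbb R}$. By Lemma 3.2 it descends to a conformal or anticonformal bijection $D\Sigma_1\to D\Sigma_2$ taking $\Sigma_1$ onto one of the copies of $\Sigma_2$. Such a map between closed hyperbolic surfaces is an isometry. $\square$

## 4. Transplantation on Seven-Sheeted Covers

Let $G=GL(3,\mathbb F_2)$ act on the set $V$ of the seven nonzero vectors in $\mathbb F_2^3$. The map $L\mapsto L^*=(L^{-1})^t$ is an involutive automorphism of $G$, and $L^*w\cdot Lv=w\cdot v$ for the standard dot product.

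For a connected manifold $Z$, a homomorphism $\psi:\pi_1(Z)\to G$ defines a seven-sheeted cover
$$Z_\psi=\pi_1(Z)\backslash(\tilde Z\times V).$$
This cover is connected exactly when the image of $\psi$ is transitive on $V$. It has a section exactly when the image fixes an element of $V$. We set $\psi^*(\gamma)=\psi(\gamma)^*$.

**Lemma 4.1.** *Let $X$ be a Schottky manifold and $\psi:\pi_1(X)\to G$ a homomorphism for which $X_\psi$ and $X_{\psi^*}$ are connected. Then these two covers are strongly isoscattering.*

*Proof.* Let $P$ be the permutation representation of $G$ on $\mathbb C^V$, and define $N:\mathbb C^V\to\mathbb C^V$ by
$$(N\xi)(w)=\sum_{v\in V,\ w\cdot v=0}\xi(v).$$
The identity $L^*w\cdot Lv=w\cdot v$ gives $NP(L)=P(L^*)N$. Each element of $V$ is orthogonal to three elements of $V$, and two distinct elements are simultaneously orthogonal to exactly one. Hence $N^2=2I+J$, where all entries of $J$ are $1$. This matrix is positive definite, so $N$ is invertible.

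A function on $\bar X_\psi$ is a function $u:\mathbb H^3\cup\Omega\to\mathbb C^V$ with $u(\gamma x)=P(\psi(\gamma))u(x)$, and likewise for $\psi^*$. Multiplication by $N$ is therefore an isomorphism from functions on $\bar X_\psi$ to functions on $\bar X_{\psi^*}$. Let $T_\partial$ be the corresponding isomorphism for smooth functions on the boundaries.

Lift a defining function $\rho$ from $\bar X$ to both covers. Let $u=\rho^{2-s}F_-+\rho^sF_+$ be a solution on $X_\psi$ as in Theorem 2.1. Since $N$ is a constant matrix,
$$Nu=\rho^{2-s}NF_-+\rho^sNF_+$$
is such a solution on $X_{\psi^*}$. So $T_\partial$ intertwines the scattering operators for $\Re(s)=1$, $s\neq1$, and by meromorphic continuation for all $s$. $\square$

## 5. Construction of the Examples

**Theorem 5.1.** *There are Schottky manifolds $X_1$ and $X_2$ such that*

(i) *$X_1$ and $X_2$ are strongly isoscattering,*

(ii) *the Riemann surfaces $\partial\bar X_1$ and $\partial\bar X_2$ are conformally equivalent, and*

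(iii) *there is no isometry from $X_1$ to $X_2$.*

We use the following two elements of $G$:
$$M(x,y,z)=(y,z,x),\qquad A(x,y,z)=(x+y+z,\,y,\,z).$$
As $M$ is a permutation matrix, $M^*=M$. As $A^2=I$, we have $A^*(x,y,z)=(x,\,x+y,\,x+z)$.

**Lemma 5.2.** *The group $\langle M,A\rangle$ fixes an element of $V$, the group $\langle M,A^*\rangle$ does not, and $\langle M,A,A^*\rangle$ is transitive on $V$.*

*Proof.* The three orbits of $M$ consist of the vectors with one, two and three nonzero entries. In particular, $(1,1,1)$ is its only fixed point in $V$. All three claims now follow from
$$A(1,1,1)=(1,1,1),\qquad A^*(1,1,1)=(1,0,0),\qquad A(0,1,0)=(1,1,0).\qquad\square$$

**Construction 5.3.** Let $Y$ be the hyperbolic pair of pants whose boundary geodesics $\mu,\alpha,\beta$ have lengths $1,2,3$. It is made of two mirror copies of a right-angled hexagon [2, Chapter 3]. Let $Q=Y\cup\tau Y$ be the double of $Y$ along $\mu$, where $\tau$ is the reflection in $\mu$. Color the boundary circles $\alpha,\beta$ *white* and $\tau\alpha,\tau\beta$ *black*. Thus $\tau$ exchanges the colors.

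Choose a base point on $\mu$. The group $\pi_1(Y)$ is free on the loop $m$ along $\mu$ and a loop $a$ around $\alpha$. By van Kampen's theorem, $\pi_1(Q)$ is free on $m$, $a$ and $\tau a$. Define $\phi:\pi_1(Q)\to G$ by
$$\phi(m)=M,\qquad\phi(a)=A,\qquad\phi(\tau a)=A^*.$$
Checking on these generators gives
$$\phi^*\circ\tau_*=\phi.\tag{5.1}$$

The covers $Q_1=Q_\phi$ and $Q_2=Q_{\phi^*}$ are connected by Lemma 5.2. Give them the lifted metrics and colors. Let $\Sigma_i$ be the double of $Q_i$ along its black circles, and set
$$X_i=X(\Sigma_i).$$
Since $\chi(\Sigma_i)=2\cdot7\cdot(-2)=-28$, Lemma 3.2 shows that $X_i$ is a Schottky manifold of genus $29$ with boundary $D\Sigma_i$.

*Proof of Theorem 5.1.* (i) Let $\Sigma$ be the double of $Q$ along its black circles, with fold $r:\Sigma\to Q$. Then $\Sigma_i\to\Sigma$ is the pullback of $Q_i\to Q$ by $r$. Writing $\psi=\phi\circ r_*$, we have $\Sigma_1=\Sigma_\psi$ and $\Sigma_2=\Sigma_{\psi^*}$. Hence $X_1=X(\Sigma)_\psi$ and $X_2=X(\Sigma)_{\psi^*}$, and Lemma 4.1 applies.

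(ii) The surface $D\Sigma_i$ is obtained from $Q_i$ by doubling along the black circles and then along the white ones. In other words, it is $Q_i\times\{\pm1\}\times\{\pm1\}$ with the identifications
$$(q,\epsilon,\eta)\sim(q,-\epsilon,\eta)\quad\text{for $q$ black},\qquad (q,\epsilon,\eta)\sim(q,\epsilon,-\eta)\quad\text{for $q$ white}.$$
By (5.1), $\tau$ lifts to an isometry $\tilde\tau:Q_1\to Q_2$, which exchanges the colors. The map
$$(q,\epsilon,\eta)\longmapsto(\tilde\tau q,\eta,\epsilon)$$
therefore respects the identifications and defines an isometry $D\Sigma_1\to D\Sigma_2$. Composing if necessary with the reflection of the double $D\Sigma_2$, we obtain an isometry that preserves orientation, and hence a biholomorphism.

(iii) Let $\delta\subset Y$ be the hexagon side joining $\alpha$ to $\beta$, and let $d$ be its length. Then $\delta$ is the only path of length $d$ from $\alpha$ to $\beta$ in $Q$. To see this, fold the four hexagons of $Q$ onto one hexagon in $\mathbb H^2$. There $\delta$ is the common perpendicular of the two sides in question, and so is the unique shortest path between them. A path of length $d$ from $\alpha$ to $\beta$ must thus run once along $\delta$ or $\tau\delta$, and only $\delta$ meets $\alpha$.

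The graph $K=\alpha\cup\delta\cup\beta$ is a deformation retract of $Y$. Over $Y$, the covers $Q_1$ and $Q_2$ have monodromy groups $\langle M,A\rangle$ and $\langle M,A^*\rangle$. By Lemma 5.2, $Q_1$ has a section over $K$ and $Q_2$ has none. The section shows that $\Sigma_1$ has the following property:

> $(*)$ Some boundary circle of length $2$ is joined to some boundary circle of length $3$ by a path of length $d$.

Suppose that $\Sigma_2$ also had property $(*)$. Folding onto $Q_2$ would give white circles of lengths $2$ and $3$ joined by a path of length $d$. A white circle covers $\alpha$ or $\beta$ with some degree $k$, and accordingly has length $2k$ or $3k$. So these two circles would cover $\alpha$ and $\beta$, respectively, with degree one. The path would project to a path of length $d$ from $\alpha$ to $\beta$, which is $\delta$. The two circles and the path would then form a section of $Q_2$ over $K$, a contradiction.

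Hence $\Sigma_1$ and $\Sigma_2$ are not isometric. By Lemma 3.3, neither are $X_1$ and $X_2$. $\square$
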